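# Reconstruction of the Odderon amplitude from scaling elastic cross-sections without a parametrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A determination of the Odderon amplitude from the scaling of elastic $pp$ cross-sections and analyticity was recently proposed [1], using the difference of two double-exponential fits. We solve this inverse problem with exact crossing symmetry and no functional form, for scaling amplitudes with separated diffraction zeros. The $pp$ cross-section alone cannot fix the Odderon, but it leaves only two values for the width of the $p\bar p$ dip. The two cross-sections together give the Odderon, in modulus and phase, through an explicit formula containing one unobservable constant phase. The formula uses only the dip-bump window, has an exponentially small truncation error, and is stable under errors in the data. For the published $pp$ fit we obtain the two solutions in closed form. A comparison with D0 favors the sign of the relative phase that Ref. [1] discarded, and a small Odderon.

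## 1. Introduction

The elastic $pp$ and $p\bar p$ amplitudes at high energy are the sum and the difference of a crossing-even term, the Pomeron, and a crossing-odd term, the Odderon [2]. The D0 and TOTEM Collaborations have reported a difference between the two cross-sections near the diffractive dip [3]. Such a difference measures one interference term. To obtain the Odderon amplitude itself, one needs the phases of both reactions.

Scaling offers a way to these phases. The TOTEM cross-sections depend, in the dip-bump region, on a single combination of $s$ and $t$ [4]. Velazquez Corral, Giraud, Peschanski and Royon [1] combined this property with the energy-to-phase relation and identified the Odderon with the difference of two fitted amplitudes. Praszałowicz [5,6] then extended the geometric scaling construction of Dias de Deus [7] to a crossing-odd Ansatz, and applied it to the $\rho$ parameters and to the dip. Luna, Ryskin and Khoze [8] fitted sums of Regge-like terms and found no stable odd contribution. These analyses leave open what the cross-sections determine when no form is chosen for the amplitudes.

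This Letter answers that question for the scaling law of Refs. [1,4]. Several of our tools are classical: phase-modulus dispersion relations [9,10], the ambiguity under conjugation of complex zeros [11], and the continuum ambiguity of phase-shift analysis [12]. At fixed $t$, however, a phase-modulus relation needs both cross-sections at all energies, and the complex zeros as extra input. There are also uniqueness theorems for holomorphic functions whose modulus is known on two lines [13–15]. Those for intersecting lines [13,14] would require here an irrational scaling exponent and scaling down to $t=0$, where it fails [4].

What we add is a reconstruction inside the scaling window, valid for any exponent. One $pp$ energy and one $p\bar p$ energy suffice, the zeros follow from the cross-sections, and the errors are bounded.

Sections 2 and 3 give the hypotheses and the signature decomposition. Section 4 treats $pp$ data alone. Section 5 derives the reconstruction, Eqs. (10), (14) and (15), and applies the results to the published fit. Sections 6 and 7 contain the discussion and conclusion.

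## 2. Scaling amplitudes and their zeros

As in Ref. [1], we use one spin-averaged hadronic amplitude per reaction, with $d\sigma/dt=|\mathcal A|^2$, $s$ in TeV$^2$ and $t$ in GeV$^2$. The scaling law says that $s^{-\alpha}d\sigma/dt$ depends only on $\tau=s^\nu|t|$, with $\alpha=0.305$ and $\nu=0.0903$. We introduce

$$
w=x+iy=\frac1\nu\ln\frac{\tau}{\tau_*},\qquad \sigma=e^{-i\pi/2}s . \tag{1}
$$

The dip-bump window $0.5<\tau^{0.72}<1.5$ of Ref. [1] is the real segment $|x|<Y$, with $\tau_*=0.819$ and $Y=8.45$. A superscript star denotes complex conjugation. We make three hypotheses.

**(i) Scaling and analyticity.** The $pp$ amplitude is

$$
\mathcal A_{pp}=i\,\sigma^{\alpha/2}F(w), \tag{2}
$$

with $F$ holomorphic in a neighborhood of $D=\{|x|\le Y,\ -2\pi\le y\le3\pi\}$. In the $\tau$ plane, $D$ is the part of the sector $-0.57\le\arg\tau\le0.85$ with $|\tau|$ in the window.

**(ii) Crossing.** For $u\simeq-s$, the amplitudes $T=s\mathcal A$ obey $T_{p\bar p}(s,t)=T_{pp}(e^{i\pi}s,t)^*$.

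**(iii) Separated dips.** The zeros $w_j=x_j+iy_j$ of $F$ in $D$ are simple and have distinct real parts. They satisfy $|x_j|<Y$, $-\pi<y_j<2\pi$ and $y_j\ne0,\pi$.

Hypotheses (i) and (ii) make the framework of Ref. [1] precise. Hypothesis (iii) assigns one zero to each dip. It holds, with a single zero, for the $pp$ amplitudes fitted in Refs. [1,4]. Section 5.3 shows that some condition on the zeros is indispensable.

## 3. Amplitudes with fixed signature

The rotation $s\to e^{i\pi}s$ sends $\sigma$ to $\sigma^*$ and $x$ to $x+i\pi$. Crossing therefore gives

$$
\mathcal A_{p\bar p}=i\,\sigma^{\alpha/2}F^\sharp(x),\qquad F^\sharp(w)\equiv F(w^*+i\pi)^* . \tag{3}
$$

The Pomeron and the Odderon are

$$
\mathcal A_\pm=i\,\sigma^{\alpha/2}F_\pm,\qquad F_\pm=\tfrac12\,(F\pm F^\sharp), \tag{4}
$$

and the scaled cross-sections are

$$
f(x)\equiv s^{-\alpha}\frac{d\sigma_{pp}}{dt}=|F(x)|^2,\qquad 
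g(x)\equiv s^{-\alpha}\frac{d\sigma_{p\bar p}}{dt}=|F(x+i\pi)|^2 . \tag{5}
$$

The two reactions thus measure the modulus of one function on the two long sides of the rectangle $R=\{|x|\le Y,\ 0\le y\le\pi\}$. Both cross-sections continue holomorphically to $|y|\le2\pi$:

$$
f(w)=F(w)F(w^*)^*,\qquad g(w)=F(w+i\pi)F(w^*+i\pi)^* . \tag{6}
$$

By Eq. (4), an analytic $pp$ amplitude already fixes its even part, which cannot be fitted separately. Moreover, the substitution $s\to\sigma$ is not sufficient for positive signature. With $z=\sigma^\nu|t|$ one has

$$
(Ce^{-Bz})^\sharp=C^*e^{-B^*z}. \tag{7}
$$

A sum of two such terms with distinct real slopes is even only if both coefficients are real. The amplitude used as the Pomeron in Ref. [1] has a relative phase $\phi^+=-2.88$, an additional parameter also noted in Ref. [8]. Its second term therefore has an odd component of relative weight $|\sin\phi^+|=0.26$. Subtracting this amplitude from $\mathcal A_{pp}$ does not give the crossing-odd part.

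## 4. Constraints from the $pp$ cross-section alone

### 4.1. The continuous ambiguity

Multiply $F$ by $e^{iP(\tau)}$, where $P=\sum_n p_n\tau^n$ is a real polynomial. This preserves $f$, the zeros and all three hypotheses, whereas

$$
g\ \longrightarrow\ g\,\exp\Big[-2\sum_n p_n\sin(n\pi\nu)\,\tau^n\Big]. \tag{8}
$$

Of two consecutive integers, at least one has $\sin n\pi\nu\neq0$, so the sum of $1/n$ over these integers diverges. By Müntz's theorem [16], combinations of the corresponding powers approximate any continuous function uniformly on the window.

Hence *every positive continuous $p\bar p$ curve is compatible, to any accuracy, with the same $pp$ cross-section*. A pointwise $p\bar p$ prediction from $pp$ data always relies on a further restriction of the amplitude.

### 4.2. A sum rule for the widths

The zeros are insensitive to this ambiguity. By Eq. (6), each zero $w_j$ produces a factor $(x-x_j)^2+d_j^2$ in $f$ and a factor $(x-x_j)^2+\tilde d_j^{\,2}$ in $g$, where $d_j=|y_j|$ and $\tilde d_j=|\pi-y_j|$. We call $d_j$ and $\tilde d_j$ the widths of the dips. A large width appears in the data as a shoulder.

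The $pp$ cross-section gives $x_j$, and gives $y_j=\pm d_j$ up to its sign. *The $p\bar p$ structure must therefore have the same center $x_j$, and its width must be either $|\pi-d_j|$ or $\pi+d_j$.* No intermediate value is allowed. In the absence of an Odderon $f=g$, which forces $d_j=\pi/2$.

### 4.3. A lower bound on the Odderon

The last condition can be made quantitative. Suppose that $F$ has exactly one zero $w_0$ in $R$, so that $y_0=d\in(0,\pi)$. Let $r$ be the maximum of $|\mathcal A_-/\mathcal A_+|$ on the boundary of $R$. This boundary consists of the physical window and of the crossing paths in $s$ at its two ends.

If $r<1$, Rouché's theorem shows that $F_+$, like $F=F_++F_-$, has exactly one zero $w_+$ in $R$. Since $F_+^\sharp=F_+$, this zero has $y_+=\pi/2$. For $0<{\rm Im}\,a<\pi$ define

$$
b_a(w)=\frac{\sinh[(w-a)/2]}{\sinh[(w-a^*)/2]} .
$$

This function is holomorphic in $0\le y\le\pi$ and vanishes there only at $a$. Its modulus is 1 on both edges and less than 1 between them.

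The function $b_{w_+}F_-/F_+$ is then holomorphic in $R$ and bounded by $r$. If $w_0\neq w_+$, we have $F_-/F_+=-1$ at $w_0$, so

$$
r^2\ge|b_{w_+}(w_0)|^2=\frac{\cosh(x_0-x_+)-\sin d}{\cosh(x_0-x_+)+\sin d}\ge\frac{1-\sin d}{1+\sin d}.
$$

We conclude that

$$
r\ \ge\ \tan\frac{|d-\pi/2|}{2}. \tag{9}
$$

This also holds trivially if $r\ge1$ or $w_0=w_+$.

The bound is essentially optimal among amplitudes with one zero in $R$. For $F=\sinh[(w-id)/2]$, the ratio $|\mathcal A_-/\mathcal A_+|$ equals the right side of Eq. (9) at all physical points. At the ends it exceeds this value by at most a factor $\coth(Y/2)$.

## 5. Reconstructing the Odderon amplitude

### 5.1. Position of the zeros

We now use both cross-sections. By (iii) and Eq. (6), their zeros in $|x|\le Y$, $|y|\le2\pi$ are exactly $x_j\pm id_j$ and $x_j\pm i\tilde d_j$. The distinct real parts pair them without ambiguity. Since $d_j^2-\tilde d_j^{\,2}=2\pi y_j-\pi^2$,

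$$
\boxed{\,w_j=x_j+i\left(\frac\pi2+\frac{d_j^2-\tilde d_j^{\,2}}{2\pi}\right).} \tag{10}
$$

The conjugation ambiguity has disappeared: the cross-sections determine every zero of the amplitude in $D$.

### 5.2. Formulas for the phases and the Odderon

Let $b=\prod' b_{w_j}$, where the prime restricts to zeros with $0<y_j<\pi$. Then $h=\ln(F/b)$ is holomorphic in $R$. Its real part is $\frac12\ln f$ on the lower side and $\frac12\ln g$ on the upper side. We put $M=\max_R|{\rm Re}\,h|$. The common unit of $f$ and $g$ may be chosen to make $M$ small.

From the data in the window we form

$$
S(w)=\frac1{4\pi i}\int_{-Y}^{Y}dx'\left[\ln f(x')\coth\frac{x'-w}{2}-\ln g(x')\tanh\frac{x'-w}{2}\right]. \tag{11}
$$

In ${\rm Re}\,S$, the functions $\frac12\ln f$ and $\frac12\ln g$ are integrated against

$$
\frac1{2\pi}\,\frac{\sin y}{\cosh(x'-x)\mp\cos y}
$$

respectively. These are the Poisson kernels of the strip, which are positive and have total mass 1. Thus $|{\rm Re}\,S|\le M$, and ${\rm Re}\,S={\rm Re}\,h$ on both long sides for $|x|<Y$.

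It remains to bound $h-S$. Consider any $k$ holomorphic inside $R$, with $|{\rm Re}\,k|\le K$ and ${\rm Re}\,k=0$ on the open long sides. It extends across these sides by reflection. Write ${\rm Re}\,k=\sum_{n\ge1}u_n(x)\sin ny$. Harmonicity gives $u_n''=n^2u_n$, and the Fourier integral gives $|u_n|\le4K/\pi$. With $a_n^\pm=u_n(\pm Y)$, it follows that

$$
k(w)=i\chi-i\sum_{n\ge1}\frac{a_n^+\cosh n(Y+w)-a_n^-\cosh n(Y-w)}{\sinh2nY} \tag{12}
$$

for a real constant $\chi$, because both sides have the same real part. Using $|\cosh(p+iq)|\le\cosh p$, we find

$$
|k(w)-i\chi|\le K\,E(x),\qquad E(x)=\frac4\pi\sum_{n\ge1}\frac{\cosh nx}{\sinh nY}. \tag{13}
$$

Away from the ends, $E(x)\simeq(8/\pi)\,e^{-Y}\cosh x$.

We apply Eq. (13) to $k=h-S$ with $K=2M$, and let $w$ tend to the two long sides. The phases $\psi=\arg F(x)$ and $\tilde\psi=\arg F^\sharp(x)$ are

$$
\boxed{
\begin{aligned}
\psi(x)&=\chi+2{\sum_j}'\arg\sinh\frac{x-w_j}{2}-\frac1{4\pi}\,{\rm P}\!\!\int_{-Y}^{Y}\!dx'\Big[\ln f(x')\coth\frac{x'-x}2-\ln g(x')\tanh\frac{x'-x}2\Big],\\
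\tilde\psi(x)&=-\chi-2{\sum_j}'\arg\cosh\frac{x-w_j}{2}-\frac1{4\pi}\,{\rm P}\!\!\int_{-Y}^{Y}\!dx'\Big[\ln g(x')\coth\frac{x'-x}2-\ln f(x')\tanh\frac{x'-x}2\Big],
\end{aligned}} \tag{14}
$$

modulo $2\pi$, each with an error of at most $2ME(x)$. Here P denotes the principal value. Inserting these phases in Eq. (4) gives

$$
\boxed{\ \mathcal A_\pm=\frac i2\,s^{\alpha/2}e^{-i\pi\alpha/4}\left[\sqrt f\,e^{i\psi}\pm\sqrt g\,e^{i\tilde\psi}\right].\ } \tag{15}
$$

This is our main result. *For every amplitude obeying (i)–(iii), Eqs. (10), (14) and (15) give the Odderon and the Pomeron from the two cross-sections in the window and one constant $\chi$, with error*

$$
|\delta\mathcal A_\pm|\le M\,E(x)\left(\sqrt{d\sigma_{pp}/dt}+\sqrt{d\sigma_{p\bar p}/dt}\right). \tag{16}
$$

We have not expanded in $\nu$ or in the size of the Odderon. The unmeasured quantity $M$ enters only the error.

The error is small because $\nu$ is small: scaling turns the window in $t$ at one energy into $2Y\simeq17$ units of rapidity. The range $|x|\le3$, or $0.62\lesssim\tau\lesssim1.07$, contains the dip and the bump. There $E<0.006$, so the truncation error on each phase is below $0.012\,M$ rad. The amplitudes of Section 5.5 have $M\approx2$.

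### 5.3. Uniqueness and the constant phase

Suppose that the hypotheses hold for arbitrarily large $Y$, with finitely many zeros and $M=o(e^Y)$. At large $\tau$, this allows any fall-off with $|\ln|F||=o(\tau^{1/\nu})$, where $1/\nu\simeq11$.

Take two such amplitudes whose cross-sections $f$ and $g$ agree on some interval. By analyticity they agree everywhere, so Eq. (14) gives the same phases for every $Y$, apart from $\chi$. The error tends to zero as $Y\to\infty$. The ratio of the two functions $F$ is therefore exactly a constant phase.

This constant cannot be eliminated. The change $F\to e^{i\chi}F$ leaves both cross-sections invariant and acts as

$$
\mathcal A_-\to\mathcal A_-\cos\chi+i\mathcal A_+\sin\chi . \tag{17}
$$

One phase datum fixes it, the counterpart of the parameter $\theta$ of Ref. [1]. A bound also suffices. If $|\mathcal A_-/\mathcal A_+|\le r_0<1$ at one point, then $|\psi-\tilde\psi|\le2\arctan r_0$ there. This fixes $\chi$ modulo $\pi$ to within $\arctan r_0$, plus the truncation error at that point.

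Nor can (iii) be dropped. The entire functions $\sinh[(w-a)/2]$ and $\sinh[(w-a^*)/2]$ have the same $f$ and the same $g$, but are not proportional for $0<{\rm Im}\,a<\pi$. Each has several zeros in $D$ with the same real part.

### 5.4. Stability

Equation (10) involves an analytic continuation of the data, so its sensitivity to errors must be checked. We treat the observed case of one dip.

Let $F_a=(w-w_a)e^{h_a}$, $a=1,2$, obey (i)–(iii) with $|{\rm Re}\,h_a|\le M_1$ in $D$. Let both zeros lie in a fixed compact set of positions allowed by (iii). Assume that, on the window,

$$
|\ln(f_1/f_2)|\le\eta,\qquad|\ln(g_1/g_2)|\le\eta ,
$$

with $\eta$ small. Below, $C$ denotes constants depending only on $Y$, $M_1$ and the compact set.

We use the two-constants theorem [17]. A holomorphic function bounded by $C$ in a rectangle, and by $C\eta$ on one side, is bounded by $C\eta^\gamma$ at any point from which that side has harmonic measure at least $\gamma$. We apply it in the rectangles $|x|\le Y$, $0\le\pm y\le2\pi$, to $f_1-f_2$ at $w_1$ and to $g_1-g_2$ at $w_1-i\pi$. Compactness provides a common $\gamma>0$. Since $f_1$ and $g_1$ vanish at these points, Eq. (6) yields

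$$
|w_1-w_2|\,|w_1-w_2^*|\le C\eta^\gamma,\qquad |w_1-w_2|\,|w_1-w_2^*-2\pi i|\le C\eta^\gamma .
$$

The second factors add up to at least $2\pi$. Adding the two inequalities gives

$$
|w_1-w_2|\le C\eta^\gamma . \tag{18}
$$

Now put $k=h_1-h_2$. The zeros stay away from the physical lines, so Eq. (18) implies $|{\rm Re}\,k|\le\delta\equiv C\eta^\gamma$ on both long sides of $R$. Let $S_k$ be the integral (11) with $\ln f$ and $\ln g$ replaced by the boundary values of $2\,{\rm Re}\,k$.

For $|x|\le Y-2$, the gradient of ${\rm Re}\,k$ is bounded by $C$ within unit distance of $x$ and of $x+i\pi$, because ${\rm Re}\,k$ is harmonic and bounded in $D$. The region $|x'-x|<\delta$ therefore contributes at most $C\delta$ to the principal value. The remainder contributes at most $C\delta\ln(1/\delta)$. Applying Eq. (13) to $k-S_k$, with $K=2M_1+\delta$, we obtain on both physical lines, for $|x|\le Y-2$,

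$$
\left|\ln\frac{F_1}{F_2}-i\chi\right|\le C\,\eta^\gamma\ln\frac1\eta+2M_1E(x). \tag{19}
$$

Thus *any two amplitudes of this class that fit both cross-sections accurately have nearly the same Odderon, up to Eq. (17)*. The estimate also covers approximate scaling, when the true amplitudes lie within a relative distance of order $\eta$ of such a scaling pair. We have not optimized $C$, so Eq. (19) is not a numerical error bar.

### 5.5. Closed-form amplitudes and comparison with D0

We now take the published $pp$ fit in the dip-bump region, FIT 1 of Ref. [1]. It has $\chi^2/{\rm ndof}=1.1$ and

$$
N_1=9.36,\quad N_2=0.59,\quad B_1=5.42,\quad B_2=1.52,\quad|\phi|=2.77\pm0.01 .
$$

All numbers below are direct evaluations with published parameters. We perform no new fit.

In this subsection only, we restrict $F$ to sums of two exponentials in $\tau$ with complex coefficients and slopes. This class contains both amplitudes of Ref. [1]. Comparing the exponentials in $|F|^2$ with those of FIT 1 fixes the moduli of the coefficients and the real parts of the slopes. It also forces the slopes to have equal imaginary parts, and the relative phase to be $\pm|\phi|$. All solutions are therefore

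$$
\begin{aligned}
F&=e^{i\chi+ic\tau}\left[N_1e^{-B_1\tau}-N_2e^{-B_2\tau-i\epsilon}\right],\\
F^\sharp&=e^{-i\chi-ic\omega\tau}\left[N_1e^{-B_1\omega\tau}-N_2e^{-B_2\omega\tau+i\epsilon}\right],
\end{aligned} \tag{20}
$$

with $\omega=e^{-i\pi\nu}$, $c$ real and $\epsilon=\pm0.372$. They satisfy crossing exactly and have the same $pp$ fit quality as FIT 1. The zero in $D$ lies at $\tau_0=[\ln(N_1/N_2)+i\epsilon]/(B_1-B_2)$, which gives $d=1.48\pm0.04$ at fixed $\nu$. The two cases of Section 4.2 are:

- **Solution I:** $\epsilon>0$, $\phi=+2.77$, $\tilde d=1.66$.
- **Solution II:** $\epsilon<0$, $\phi=-2.77$, $\tilde d=4.62$.

The $pp$ amplitude retained in Ref. [1] is solution II with $c=0$. Its crossed amplitude gives a $p\bar p$ cross-section ten times the $pp$ one at the dip.

For illustration, we fix $\chi$ and $c$ by neglecting the Odderon at the edge $\tau=0.382$ of the window, inside the diffraction cone, and taking ${\rm Im}\,\mathcal A_{pp}>0$ there. This gives $(\chi,c)=(-0.015,\,0.654)$ for I and $(-0.214,\,1.828)$ for II. Table I lists the results.

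**Table I.** Values of Eq. (20) at $\sqrt s=1.96$ TeV. Cross-sections are in μb/GeV$^2$.

| $\tau$ | $-t$ | $pp$ | $p\bar p$ (I) | $\mathcal A_-/\mathcal A_+$ (I) | $p\bar p$ (II) | $\mathcal A_-/\mathcal A_+$ (II) |
|---|---|---|---|---|---|---|
| 0.382 | 0.338 | 1171 | 1171 | 0 | 1171 | 0 |
| 0.600 | 0.531 | 41.3 | 43.4 | $-0.012+0.002i$ | 102 | $-0.23-0.18i$ |
| 0.744 (dip) | 0.659 | 7.4 | 8.5 | $-0.036+0.066i$ | 34.1 | $-0.67-0.79i$ |
| 1.000 (bump) | 0.886 | 12.7 | 11.3 | $0.028+0.126i$ | 10.8 | $0.22-2.14i$ |

The two solutions can be compared with D0 independently of this choice. Let $\beta$ be the mean logarithmic slope in $|t|$ of the $p\bar p$ cross-section between the first two rows, counted positive for a falling curve. Let $\mathcal R$ be the ratio of its values in the fourth and third rows. A change of $c$ multiplies the cross-section by an exponential in $|t|$. The combination

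$$
J=\beta+\frac{\ln\mathcal R}{0.227\ {\rm GeV}^2} \tag{21}
$$

is therefore independent of $\chi$, $c$ and the normalization.

**Table II.** Shape of the $p\bar p$ cross-section. $\beta$ and $J$ are in GeV$^{-2}$.

| | $\beta$ | $\mathcal R$ | $J$ |
|---|---|---|---|
| $p\bar p$ equal to $pp$ | 17.3 | 1.71 | 19.7 |
| Solution I | 17.1 | 1.33 | 18.3 |
| Solution II | 12.6 | 0.32 | 7.6 |
| D0 [18,3] | $16.86\pm0.22$ | $1.0\pm0.2$ | $16.9\pm0.9$ |

The comparison is indicative, since D0 fits its slope over $0.26<|t|<0.6$ GeV$^2$ and estimates $\mathcal R$ from neighboring bins. It nevertheless clearly favors solution I. With the choice made in Table I, the Odderon of this solution at 1.96 TeV is

$$
\mathcal A_-({\rm dip})\simeq0.007\,e^{-0.7i},\qquad \mathcal A_-({\rm bump})\simeq0.014\,e^{-0.5i}, \tag{22}
$$

in $\sqrt{\rm mb}$/GeV. These are about 7% and 13% of the Pomeron in modulus.

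## 6. Discussion

The reconstruction has three steps. Scaling and crossing first turn the two cross-sections into the moduli of one function on opposite sides of a long rectangle. The two widths of each dip then locate its zero. Once the zeros are removed, the phases follow from a boundary integral on which the unmeasured ends have an exponentially small effect.

The numerical values (22) are less general than this argument. They depend on the two-exponential class and on the condition imposed in the cone, and they do not establish a nonzero Odderon. For solution I, the bound (9) reads $r\ge0.045\pm0.02$. The fit of Ref. [1] to all the data gives instead $d=1.66$, on the other side of $\pi/2$. The $pp$ width is thus compatible with a pure Pomeron, in line with the small odd terms found in Ref. [8].

We have not evaluated Eq. (14) on the individual D0 points. Such an analysis will need a good relative normalization. A constant shift $\kappa$ in $\ln(f/g)$ changes $\psi-\tilde\psi$ by

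$$
\frac{\kappa}{2\pi}\ln\frac{\sinh(Y+x)}{\sinh(Y-x)}\simeq\frac{\kappa x}{\pi}.
$$

A 10% error therefore produces a drift of about 0.1 rad between the dip and the bump.

Finally, scaling of the amplitude, assumed here as in Ref. [1], is stronger than scaling of the cross-sections. The latter would also allow $\chi$ to depend on $t$. An Odderon with its own scaling variable, as in Ref. [5], lies outside hypothesis (i) as well.

## 7. Conclusion and outlook

For scaling amplitudes with separated dips, the $pp$ cross-section fixes the position of the $p\bar p$ dip and leaves two values for its width, but does not fix the Odderon. Adding the $p\bar p$ cross-section at one energy determines the Odderon in modulus and phase, up to one constant that no differential cross-section can measure. The determination is explicit, needs no parametrization, and has a controlled error.

The width rule of Section 4.2 also tests the framework. A $p\bar p$ width different from both $|\pi-d|$ and $\pi+d$ could not be explained by any Odderon within hypotheses (i)–(iii). It would point to a violation of amplitude scaling, to additional nearby zeros, or to spin-dependent amplitudes at the dip.
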